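\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\frakH}{\mathfrak H}
\newcommand{\G}{\Gamma}
\newcommand{\hb}{\mathrm H_{\mathrm b}}
\newcommand{\vis}{\partial_\sphericalangle}
\newcommand{\sm}{\smallsetminus}

\title[The Median Class by Averaging]{Non-Vanishing of the Median Class\\ by a Finite Average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chatterji, Fern\'os and Iozzi attached a bounded cohomology class to a group acting on a finite dimensional CAT(0) cube complex, and used a Poisson boundary to show that it is non-zero when the action is non-elementary. We give a short proof of this theorem. All of the boundary theory is replaced by one finite average over words in three group elements, and the boundedness of the cocycle follows from a count of antichains.

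The argument also determines exactly which families of nested halfspaces give a non-zero class.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this note is to give an elementary proof of the main theorem of \cite{CFI}, the non-vanishing of the median class.

This class descends from the counting quasimorphisms of Brooks \cite{Brooks} and from the cocycle of Monod--Shalom on a tree \cite{MS}. Let $X$ be a finite dimensional CAT(0) cube complex and $\frakH(X)$ its set of halfspaces. A \emph{chain} is a tuple $(h_1,\dots,h_n)\in\frakH(X)^n$ with $n\geq2$ and $h_1\subsetneq\dots\subsetneq h_n$. It cuts $X$ into three \emph{parts},
\[
h_1\,,\qquad h_n\sm h_1\,,\qquad h_n^*:=X\sm h_n\,.
\]
A set $S$ of chains gives a cocycle $c_S$, which records with a sign those chains in $S$ that put three given vertices into three different parts. If $S$ is invariant under an action $\rho:\G\to\Aut(X)$ and $c_S$ is bounded in $\ell^p$, we get a class
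\[
[c_S]\in\hb^2(\G,\ell^p(\frakH(X)^n))\,.
\]
The \emph{median class} $\rho^*({\tt m}_{(n,R)}(X))$ comes from the chains of \emph{\"uber-parallel} halfspaces at consecutive distance at most $R$ (see \S~\ref{subsec:cocycle}).

\begin{theorem}[Chatterji--Fern\'os--Iozzi]\label{thm:main}
Let $\rho:\G\to\Aut(X)$ be a non-elementary action on a finite dimensional CAT(0) cube complex. There is $R_\G\geq1$ such that
\[
\rho^*({\tt m}_{(n,R)}(X))\neq0\quad\text{in }\ \hb^2(\G,\ell^p(\frakH(X)^n))
\]
for all $n\geq2$, $R\geq R_\G$ and $1\leq p<\infty$.
\end{theorem}

Here \emph{non-elementary} means that $\G$ has no finite orbit in $X$ or in its visual boundary $\vis X$. Nothing else is assumed about the group, the complex or the action.

One point in the definition needs care. We test whether two halfspaces are \"uber-parallel inside the irreducible factor of the essential core to which they belong. For an essential action on an irreducible complex this is word for word the definition in \cite{CFI}. In general it is the way the notion is used there, since the cocycle is computed factor by factor \cite[\S\S~2.11 and~3.1]{CFI}. If instead the test is applied literally in $X$, the class can vanish for a non-elementary action (see Appendix~\ref{app}). Our argument does not depend on this choice, because it applies to every $S$ whose class is non-zero. To state this, call a chain \emph{branching} if $h_1$ and $h_n$ are essential and $h_n\sm h_1$ contains an essential halfspace.

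\begin{theorem}\label{thm:criterion}
Let $\G\to\Aut(X)$ be as in Theorem~\ref{thm:main}, let $1\leq p<\infty$, and let $S\subset\frakH(X)^n$ be a $\G$-invariant set of chains for which $c_S$ is bounded. Then $[c_S]\neq0$ if and only if $S$ contains a branching chain.
\end{theorem}

Only the ``if'' direction is needed for Theorem~\ref{thm:main}.

The proof in \cite{CFI} realizes bounded cohomology on a Poisson boundary \cite{BM,Kaimanovich}, constructs a measurable equivariant map from there to the Roller boundary, and pulls the cocycle back using \cite{BI}. The same scheme is used for trees in \cite{MS} and for dendrites in \cite{DM}. The boundary map has since been studied further by Fern\'os \cite{Fernos} and, for median algebras, by Bader--Taller \cite{BT}. Fioravanti \cite{Fioravanti} proved a parallel non-vanishing theorem for a different class, which lives in reduced first cohomology. We know of no earlier proof of Theorem~\ref{thm:main} that avoids boundary theory. The closest boundary-free work is that of Bestvina--Bromberg--Fujiwara \cite{BBF}, who show that Brooks quasi-cocycles of free groups are non-trivial by means of uniform convexity and a fixed point theorem.

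Our proof runs as follows. A branching chain $s$ provides three disjoint halfspaces, and we choose an element of $\G$ flipping each of them. Ping-pong then yields three families of words such that the cocycle equals $\pm1$ at $s$ whenever we take one word from each family. On the other hand, an equivariant $1$-cochain $\beta$ satisfies
\[
\beta(x,y)(s)=\beta(1,x^{-1}y)(x^{-1}s)\,.
\]
A typical long word $w$ can be cut as $x^{-1}y$ in many places, and different cuts read different coordinates of the single vector $\beta(1,w)$. If $\beta$ is bounded in $\ell^p$, then $\beta(x,y)(s)$ is small on average, so $\beta$ cannot be a primitive of the cocycle.

Moving the cut along a word is a finite counterpart of the shift on bilateral paths in Kaimanovich's proof of double ergodicity \cite{Kaimanovich}. Apart from standard facts on CAT(0) cube complexes, our only input is the structure theory of Caprace--Sageev \cite{CS} recalled in \S~\ref{subsec:core}, on which \cite{CFI} relies as well. No result of \cite{CFI} is assumed. We do not recover their boundary map, which is of independent interest.

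In \S~\ref{sec:prelim} we find branching chains, in \S~\ref{sec:cocycle} we define the cocycle and bound it, and in \S~\ref{sec:average} we carry out the averaging. The two theorems are deduced in \S~\ref{sec:proofs}.

\section{Preliminaries and Branching Chains}\label{sec:prelim}

\subsection{Halfspaces}
We regard halfspaces as sets of vertices. Two halfspaces are \emph{transverse}, written $h\pitchfork k$, if each of $h,h^*$ meets each of $k,k^*$. A halfspace transverse to two nested halfspaces is therefore transverse to all those in between. We use three standard facts:
\begin{itemize}
\item only finitely many halfspaces separate two given vertices;
\item a pairwise transverse family has at most $D:=\dim X$ members;
\item finitely many pairwise intersecting convex subcomplexes have a common vertex (the Helly property).
\end{itemize}
For $h\subset k$, let $\dist(h,k)$ be the number of halfspaces $l$ with $h\subseteq l\subseteq k$. Two distinct nested halfspaces are \emph{strongly separated} if no halfspace is transverse to both \cite{BC}.

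\begin{definition}[{\cite[\S~2.6]{CFI}}]\label{def:uber}
Halfspaces $h\subsetneq k$ of a CAT(0) cube complex $Z$ are \emph{\"uber-parallel in $Z$} if, whenever $l,m\in\frakH(Z)$ satisfy $m\pitchfork h$, $l\pitchfork k$ and $l\pitchfork m$, each of $l$ and $m$ is transverse to both $h$ and $k$.
\end{definition}

\subsection{The Essential Core and Its Factors}\label{subsec:core}
A hyperplane, and each of its two halfspaces, is \emph{essential} if an orbit has points arbitrarily far from it on both sides. An action is essential if every hyperplane is. We quote the following from \cite{CS}; all complexes are finite dimensional.

\begin{enumerate}
\item[(CS1)] If $\G$ fixes no point of $X\cup\vis X$, there is an unbounded invariant convex subcomplex $Y\subset X$, the \emph{essential core}, on which $\G$ acts essentially and whose hyperplanes are exactly the essential hyperplanes of $X$ \cite[Proposition~3.5]{CS}.
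\item[(CS2)] There is a canonical decomposition $Y=Y_1\times\dots\times Y_r$ into irreducible factors, which $\Aut(Y)$ permutes \cite[Proposition~2.6]{CS}.
\item[(CS3)] Let a group $G$ act essentially on an unbounded complex $Z$ with no fixed point in $\vis Z$. Then \cite[\S~1.2]{CS}:
\begin{enumerate}
\item[(a)] for every halfspace $h$ there is $g\in G$ with $gh^*\subset h$ (Flipping Lemma);
\item[(b)] for all halfspaces $h\subset k$ there is $a\in G$ with $ak\subsetneq h$ (Double Skewering Lemma);
\item[(c)] if $Z$ is irreducible, it has a strongly separated pair (Irreducibility Criterion).
\end{enumerate}
\end{enumerate}

From now on $\G\to\Aut(X)$ is non-elementary, with essential core $Y$. By the Helly property, two essential halfspaces meet if and only if they meet in $Y$. We may thus identify the set of essential halfspaces with
\[
\frakH(Y)=\frakH(Y_1)\sqcup\dots\sqcup\frakH(Y_r)\,,
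\]
respecting inclusion and transversality. Halfspaces from different factors are transverse, so nested essential halfspaces belong to the same factor.

Statement (CS3) applies to the $\G$-action on $Y$. It also applies to the action on each $Y_j$ of the finite index subgroup $\G_0<\G$ that preserves the factors. Indeed, this action is essential because a $\G_0$-orbit is at finite Hausdorff distance from a $\G$-orbit. It has no finite orbit in $\vis Y_j$, because $\vis Y_j$ embeds equivariantly in $\vis X$.

\subsection{Existence of Branching Chains}

\begin{prop}\label{prop:branching}
There is $R_\G\geq1$ such that, for every $n\geq2$, the factor $Y_1$ has a branching chain $(h_1,\dots,h_n)$ whose members are pairwise \"uber-parallel in $Y_1$ and satisfy $\dist(h_i,h_{i+1})=R_\G$.
\end{prop}

The proof combines a remark from \cite[\S~2.6]{CFI} with a direct argument for a special case of \cite[Theorem~E]{CS}.

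\begin{proof}
We work in $Y_1$. By (CS3)(c) and (b), there are a strongly separated pair $h\subset k$ and an element $a\in\G_0$ with $ak\subsetneq h$. The halfspaces $k_i:=a^ik$, $i\in\mathbb Z$, are then strictly decreasing and pairwise strongly separated.

If $j\geq i+2$, then $k_j$ and $k_i$ are \"uber-parallel. Indeed, if $m\pitchfork k_j$, then both $m$ and $m^*$ meet $k_{i+1}$. Since $m$ is not transverse to $k_{i+1}$, one of them lies in $k_{i+1}$. Likewise, if $l\pitchfork k_i$, then one of $l,l^*$ lies in $k_{i+1}^*$. So $l$ and $m$ are never transverse.

Next we find a halfspace inside $k_{-1}\sm k_2$. No two vertices are separated by infinitely many $k_i$, so the $\langle a\rangle$-translates of $F:=k_0\sm k_1$ cover the vertices of $Y_1$. If $F$ were finite, $Y_1$ would lie within bounded distance of an axis of the hyperbolic isometry $a$. Then $\vis Y_1$ would consist of two points, and $\G_0$ would have a finite orbit there. Hence $F$ is infinite, and infinitely many hyperplanes separate vertices of $F$. Among them choose one, $\{l,l^*\}$, that does not separate $k_2$ from $k_{-1}^*$.

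If both $l$ and $l^*$ met $k_2$, then $l$ would be transverse to $k_1$ and $k_2$. So $k_2$ lies on one side of the hyperplane, and by symmetry so does $k_{-1}^*$. By our choice it is the same side, say $l^*$. Thus $l\subset k_{-1}\sm k_2$.

The chain $(k_{3n-4},\dots,k_5,k_2,k_{-1})$ now has the required properties, with $R_\G:=\dist(k_2,k_{-1})$.
\end{proof}

\section{The Median Class and Its Boundedness}\label{sec:cocycle}

The bounded cohomology $\hb^\bullet(\G,E)$ is computed from the bounded equivariant maps $\G^{\bullet+1}\to E$, with the homogeneous coboundary $d$. In particular, a $2$-cocycle has zero class exactly when it equals
\[
d\beta(x_1,x_2,x_3)=\beta(x_2,x_3)-\beta(x_1,x_3)+\beta(x_1,x_2)
\]
for some bounded equivariant $\beta:\G^2\to E$.

\subsection{The Cocycle of a Set of Chains}\label{subsec:cocycle}
Let $S\subset\frakH(X)^n$ be a $\G$-invariant set of chains. Following \cite[\S~3.1]{CFI}, for vertices $u,v$ we let $[[u,v]]$ be the set of $(h_1,\dots,h_n)\in S$ with $v\in h_1$ and $u\in h_n^*$, and we set
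\[
\omega(u,v):=\mathbf 1_{[[u,v]]}-\mathbf 1_{[[v,u]]}\,,\qquad c_S:=d\omega\,.
\]
For $s\in S$, the number $c_S(u_1,u_2,u_3)(s)$ is alternating in the $u_i$ and depends only on which parts of $s$ contain them. Therefore
\begin{equation}\label{eq:value}
|c_S(u_1,u_2,u_3)(s)|=
\begin{cases}
1&\text{if the $u_i$ lie in three different parts of $s$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
So $c_S$ is bounded in $\ell^p$, for one or all $1\leq p<\infty$, exactly when its values have supports of bounded size. In that case we let $[c_S]$ be the class of the cocycle
\[
(x_1,x_2,x_3)\mapsto c_S(x_1o,x_2o,x_3o)
\]
on $\G$. It does not depend on the base vertex $o$. Indeed, up to sign, passing to $o'$ adds the coboundary of the bounded map
\[
(x,y)\mapsto c_S(xo,xo',yo')-c_S(xo,yo,yo')\,.
\]

\begin{definition}\label{def:median}
Let $S(n,R)$ be the set of chains $(h_1,\dots,h_n)$ whose members belong to one factor $Y_j$, are pairwise \"uber-parallel in $Y_j$, and satisfy $\dist(h_i,h_{i+1})\leq R$. The \emph{median class} of the action is $\rho^*({\tt m}_{(n,R)}(X)):=[c_{S(n,R)}]$.
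\end{definition}

Leaving out the inessential halfspaces costs nothing: they separate no two vertices of $Y$, where the base vertex may be chosen.

\subsection{Counting Antichains}
The next result shows that Definition~\ref{def:median} makes sense. It is proved in \cite[\S~3.2]{CFI}, with another constant, using bridges and the embedding of intervals from \cite{BCGNW}. We keep only the observation behind that embedding, namely that the halfspaces separating two vertices form a poset of width at most $D$.

\begin{prop}\label{prop:bounded}
Every value of $c_{S(n,R)}$ is supported on at most $12(n-1)(DR)^n$ chains.
\end{prop}

\begin{proof}
We may assume that $R$ is an integer. Fix vertices $u,v,w$. By \eqref{eq:value}, it suffices to show that at most $2(n-1)(DR)^n$ chains in $S(n,R)$ satisfy $v\in h_1$, $w\in h_n\sm h_1$ and $u\in h_n^*$.

The members of such a chain lie in the set $I$ of essential halfspaces that contain $v$ but not $u$. Any two elements of $I$ are nested or transverse. Given $P\subset I$, say that $h\in P$ is \emph{near the top} of $P$ if fewer than $R$ elements of $P$ properly contain $h$, and define \emph{near the bottom} dually. For each $j<R$, the elements of $P$ that are properly contained in exactly $j$ others are pairwise incomparable, hence pairwise transverse. So at most $DR$ elements are near the top of $P$, and likewise near the bottom.

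Since $\dist(h_i,h_{i+1})\leq R$, the halfspace $h_{i+1}$ is near the bottom of $\{l\in I:l\supseteq h_i\}$, and $h_i$ is near the top of $\{l\in I:l\subseteq h_{i+1}\}$. Hence, once one entry of the chain is known, there are at most $(DR)^{n-1}$ choices for the others.

To locate one entry, take the index $i<n$ with $w\in h_{i+1}\sm h_i$, and put
\[
h:=h_i\,,\quad k:=h_{i+1}\,,\quad P:=\{l\in I:w\notin l\}\,,\quad Q:=I\sm P\,.
\]
We claim that $h$ is near the top of $P$ or $k$ is near the bottom of $Q$. This leaves at most $2DR$ possibilities for each $i$, which gives the required bound.

Suppose that the claim fails. Fewer than $R$ halfspaces $l$ satisfy $h\subsetneq l\subseteq k$, so there is $l\in P$ with $h\subset l$ and $l\not\subset k$. Dually, there is $m\in Q$ with $m\subset k$ and $h\not\subset m$. It follows that $l\not\subset m$. Moreover, no element of $Q$ is contained in an element of $P$. Thus the pairs $\{m,h\}$, $\{l,k\}$ and $\{l,m\}$ are incomparable, hence transverse. As $l\supset h$ and $m\subset k$, all four halfspaces belong to one factor, and $l$ is not transverse to $h$. This contradicts Definition~\ref{def:uber}.
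\end{proof}

\section{The Averaging Argument}\label{sec:average}

This section takes the place of the boundary theory. It makes no use of cube complexes.

\begin{prop}\label{prop:average}
Let $\G$ act on sets $V$ and $\Omega$. Let $A_1,A_2,A_3\subset V$ be pairwise disjoint, let $o\in V$ lie in none of them, and let $g_1,g_2,g_3\in\G$ satisfy $g_i(V\sm A_i)\subset A_i$. Let $s\in\Omega$ be a point whose stabilizer preserves both $A_1$ and $A_2$.

Then for every bounded equivariant map $\beta:\G^2\to\ell^p(\Omega)$, with $1\leq p<\infty$, there are $x_1,x_2,x_3\in\G$ such that $x_io\in A_i$ and
\[
|d\beta(x_1,x_2,x_3)(s)|<1\,.
\]
\end{prop}

Consider words in the six formal letters $g_i^{\pm1}$, and call $i$ the \emph{index} of the letter $g_i^{\pm1}$. We use the same symbol for a word and for the element of $\G$ that it represents. A non-empty word is \emph{admissible} if adjacent letters have different indices. There are $6\cdot4^{L-1}$ admissible words of length $L$, and a third of them begin with any given index.

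The hypothesis on $g_i$ says that it moves $V\sm A_i$ off itself, so it also holds for $g_i^{-1}$. By induction on the length we obtain the usual ping-pong statement:
\begin{equation}\label{eq:pingpong}
\text{an admissible word beginning with index $i$ sends $o$ into $A_i$.}
\end{equation}

Fix $N\geq1$, and let $W_i$ be the set of admissible words of length at most $N$ that begin with index $i$. Choosing a length uniformly, and then a word of that length uniformly, gives the probability measure
\[
\mu(x):=\frac{2}{N\,4^{|x|}}
\]
on $W_i$. Set $M:=\sup_{x,y}\|\beta(x,y)\|_p$.

\begin{lemma}\label{lem:cut}
If $i\neq j$, then
\[
\sum_{x\in W_i}\sum_{y\in W_j}\mu(x)\mu(y)\,|\beta(x,y)(s)|^p\leq\frac{12M^p}{N}\,.
\]
\end{lemma}

\begin{proof}
For $(x,y)\in W_i\times W_j$, the concatenation $w=x^{-1}y$ is an admissible word of length at most $2N$. We have
\[
\mu(x)\mu(y)=\frac{4}{N^2\,4^{|w|}}
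\qquad\text{and}\qquad
\beta(x,y)(s)=\beta(1,w)(x^{-1}s)\,.
\]

Distinct pairs $(x,y)$ and $(x',y')$ with the same word $w$ give distinct points $x^{-1}s$ and $x'^{-1}s$. To see this, assume that $|x|<|x'|$. Then $x'^{-1}=x^{-1}t$ and $y=ty'$, where $t$ is an admissible word that begins with index $j$ and ends with index $i$. By \eqref{eq:pingpong} we have $to\in A_j$ and $t^{-1}o\in A_i$, so $t$ preserves neither $A_j$ nor $A_i$. One of these two sets is $A_1$ or $A_2$, and hence $ts\neq s$.

Consequently, the numbers $|\beta(x,y)(s)|^p$ belonging to one word $w$ add up to at most $\|\beta(1,w)\|_p^p\leq M^p$. Grouping the terms according to $w$, we bound the sum in the statement by
\[
\sum_{L=1}^{2N}6\cdot4^{L-1}\cdot\frac{4M^p}{N^2\,4^{L}}=\frac{12M^p}{N}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
Choose $x_i\in W_i$, for $i=1,2,3$, independently with law $\mu$. Then $x_io\in A_i$ by \eqref{eq:pingpong}. By Lemma~\ref{lem:cut} and Jensen's inequality, the average of $|d\beta(x_1,x_2,x_3)(s)|$ is at most $3M(12/N)^{1/p}$. This is less than $1$ when $N$ is large.
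\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:criterion}}\label{sec:proofs}

\subsection{Non-Vanishing}

\begin{proof}[Proof of the ``if'' direction of Theorem~\ref{thm:criterion}]
Let $s=(h_1,\dots,h_n)\in S$ be branching, and let $l\subset h_n\sm h_1$ be an essential halfspace. Take $V$ to be the vertex set of $Y$, take $\Omega:=\frakH(X)^n$, and let $A_1,A_2,A_3$ be the halfspaces $h_1,h_n^*,l$ of $Y$.

These three sets are pairwise disjoint, and the stabilizer of $s$ preserves the first two. Their complements meet pairwise, so by the Helly property they have a common vertex $o$. The Flipping Lemma (CS3)(a) supplies $g_1,g_2,g_3$. Thus Proposition~\ref{prop:average} applies.

By \eqref{eq:value}, we have $|c_S(x_1o,x_2o,x_3o)(s)|=1$ whenever $x_io\in A_i$ for all $i$. So this cocycle is not of the form $d\beta$ with $\beta$ bounded and equivariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
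The cocycle $c_{S(n,R)}$ is bounded by Proposition~\ref{prop:bounded}. For $n\geq2$ and $R\geq R_\G$, the set $S(n,R)$ contains a branching chain by Proposition~\ref{prop:branching}. Hence $[c_{S(n,R)}]\neq0$.
\end{proof}

\subsection{The Converse}

\begin{proof}[Proof of the ``only if'' direction of Theorem~\ref{thm:criterion}]
Identify a vertex with the set of halfspaces containing it, and let $\overline X$ be the Roller compactification, that is, the closure of the vertex set in $2^{\frakH(X)}$. The definition of $c_S$, formula \eqref{eq:value} and the bound on supports all pass to pointwise limits. Hence $[c_S]$ can be computed from any base point in $\overline X$.

In each factor $Y_j$ choose a decreasing sequence $(k^j_i)_{i\geq0}$ of pairwise strongly separated halfspaces, as in the proof of Proposition~\ref{prop:branching}. Its intersection contains no vertex. Let $l\in\frakH(Y_j)$. For large $i$, the halfspace $k^j_i$ is not transverse to $l$ and contains neither $l$ nor $l^*$, so it is contained in $l$ or in $l^*$. It follows that any vertices $v_i\in Y\cap k^1_i\cap\dots\cap k^r_i$ converge to a point $\xi\in\overline X$. Moreover, a halfspace of $Y_j$ that contains $\xi$ contains $k^j_i$ for all large $i$.

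If $[c_S]\neq0$, then by \eqref{eq:value} the orbit $\G\xi$ meets all three parts of some chain $(h_1,\dots,h_n)\in S$. After translating the chain, we may assume that $\xi\in h_n\sm h_1$. The points of $\G\xi$ are limits of vertices of $Y$, so $h_1$ and $h_n$ are essential. Being nested, they belong to one factor $Y_j$. Then $k^j_i\subset h_n\sm h_1$ for large $i$, and the chain is branching.
\end{proof}

\appendix

\section{Where to Test \"Uber-Parallelism}\label{app}

The following examples explain the convention in Definition~\ref{def:median}. In both, the action is non-elementary, yet no two essential halfspaces are \"uber-parallel in $X$ itself. Applying Definition~\ref{def:uber} in $X$ would therefore give the zero class for all $n$ and $R$.

\begin{example}[Passing to factors]
Tile the hyperbolic plane by regular right-angled pentagons. Let $Z$ be the dual square complex and $W$ the reflection group, and let $W\times W$ act on $X=Z\times Z$. The hyperplanes of $Z$ are the lines of the tiling. Each line is crossed, at right angles, by infinitely many others, while two disjoint lines have at most one common perpendicular. So for $h\subsetneq k$ in one factor, some $m$ in that factor is transverse to $h$ but not to $k$. Together with any $l$ from the other factor, it violates Definition~\ref{def:uber} in $X$.
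\end{example}

\begin{example}[Passing to the essential core]
Let $T$ be the Cayley tree of the free group $F_2$. For every oriented segment of $T$ of length $q+1\geq2$, take a copy of the square complex
\[
\big([-1,0]\times[-1,1]\big)\cup\big([-1,q]\times[-1,0]\big)\subset\mathbb R^2\,,
\]
and glue it to the segment along the convex path from $(0,1)$ through $(0,0)$ to $(q,0)$. The result is a CAT(0) square complex $X$ within bounded distance of $T$. The group $F_2$ acts on it non-elementarily, with essential core $T$.

In each copy, the hyperplanes $x=-\frac12$ and $y=-\frac12$ cross each other. The former crosses the hyperplane of the first edge of the segment but not that of the last edge, and the latter does the opposite. Hence no two halfspaces of $T$ are \"uber-parallel in $X$.
\end{example}

\begin{remark}
Let $S$ be the set of chains obtained by applying Definition~\ref{def:uber} in $X$, with consecutive distances at most $R$. The proof of Proposition~\ref{prop:bounded}, with $I$ the set of all halfspaces containing $v$ but not $u$, shows that $c_S$ is bounded. Thus Theorem~\ref{thm:criterion} covers this version of the class too: it is non-zero precisely when one of these chains is branching.
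\end{remark}

\end{document}
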